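# The Threshold for Pure Nash Equilibria on Random Graphs via Markov Random Fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

Daskalakis, Dimakis and Mossel asked when a two-strategy game with random payoffs on the random graph $G(n,p)$ has a pure Nash equilibrium. Their results leave open the average degrees between $\frac12\log n$ and $2\log n$. We show that the threshold is at $np=\log n+\log\log n$. For every fixed number of strategies we locate the threshold and find the limit distribution of the number of equilibria, which is not Poisson in the critical window. The proof treats this number as the partition function of a Markov Random Field and reduces its study to site percolation on the graph of the game.

## 1 Introduction

A game need not have a pure Nash equilibrium, and it is natural to ask how often a typical game does. When all players interact and the payoffs are independent and identically distributed, the answer is classical. The number $Z$ of pure equilibria is asymptotically Poisson with mean 1, so an equilibrium exists with probability tending to $1-1/e$ [Dre70, Pow90, RS00].

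In a *graphical game* [KLS01] a player interacts only with her neighbors in a graph. Daskalakis, Dimakis and Mossel [DDM11] showed that the answer then depends on the graph. For two strategies on $G(n,p)$, they proved that the Poisson limit persists when $np\ge(2+\epsilon)\log n$, and that with high probability there is no equilibrium when $1/n\ll np\le(\frac12-\epsilon)\log n$. The second result comes from finding two neighbors who play matching pennies whatever the others do. They also proved the Poisson limit under an expansion condition, a result extended by Pradelski and Tarbush [PT25].

Two questions are left open in [DDM11]. *What happens between $\frac12\log n$ and $2\log n$? And are the matching pennies witnesses the last obstructions to disappear?* We know of no later progress on either. The first moment gives no information, since $\mathbb EZ=1$ on every graph. The Chen–Stein argument of [DDM11] needs most pairs of profiles to be equilibria independently. In the open range this fails, because a typical pair of profiles looks identical to polynomially many players.

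Our starting point is the mapping of Daskalakis [Das05] (see also [DP06]), which turns each best response condition into a potential of a Markov Random Field. There the field is used to compute equilibria. Here we study its partition function, which equals $Z$. With $k$ strategies per player, we relate it to the subgraph obtained by keeping each vertex with probability $1-1/k$. If $\kappa$ is the number of components of this subgraph that contain an edge, then on every graph
$$\mathbb EZ^2=\mathbb E\,2^{\kappa}.$$
From this correspondence we obtain the following results.

- On $G(n,p)$, equilibria reappear at $np=\frac{k}{2(k-1)}(\log n+\log\log n)$. For $k=2$ and $np=\log n+\log\log n+c$,
$$\Pr[Z>0]\to1-\mathbb E\exp\big(-e^{\sqrt\lambda\,\xi-\lambda}\big),\qquad\lambda=e^{-c}/8,$$
where $\xi$ is a standard Gaussian. We determine the whole limit distribution of $Z$ (Theorem 4.10).
- The second question has a negative answer. For $k=2$ and $(\frac12+\epsilon)\log n\le np\le\log n$ there is with high probability no equilibrium, yet every set of $\delta\log n$ players can be put in best response simultaneously (Proposition 5.1).
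- On any sequence of graphs whose matching number tends to infinity, $\operatorname{Var}Z\to1$ already implies the Poisson limit (Corollary 4.8).
- On every $d$-regular graph with $1\le d\le(\frac12-\epsilon)\log_kn$ there is with high probability no equilibrium (Theorem 4.1). The corresponding bound of [DDM11] reaches $d=O(\log\log n)$.

Several of our tools are borrowed. The identity above is in the spirit of the random-cluster representation [FK72]. We use Hoeffding's orthogonal decomposition [Hoe48], and lognormal limits arise from it as in [Jan94] and in small subgraph conditioning [RW92]. Conditioning on a planted solution is standard for random constraint satisfaction [AC08], and our component counts follow [ER60].

Section 2 fixes notation and Section 3 gives the reduction. Section 4 applies it, first to deterministic graphs and then to $G(n,p)$. Section 5 treats small witnesses. The proofs of the lemmas are in the appendix.

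## 2 Preliminaries

### 2.1 Random Graphical Games

Fix $k\ge2$ and put $\theta=1-1/k$. Logarithms are natural unless a base is shown. Let $G=(V,E)$ have $n$ vertices. We write $N(v)$ for the set of neighbors of $v$, not including $v$, and $N(S)=\bigcup_{v\in S}N(v)$. An edge $e$ is a set of two vertices, so $e\subseteq N(e)$.

**Definition 2.1** In the *random game on $G$* every player $v\in V$ has the strategy set $[k]$. Her payoffs, one for each choice of strategies on $\{v\}\cup N(v)$, are drawn from an atomless distribution, all draws being independent.

Best responses are almost surely unique. They form *tables* $f_v:[k]^{N(v)}\to[k]$ whose entries are independent and uniform. We say that a profile $x\in[k]^V$ *reads* the entry $x_{N(v)}$ of $f_v$. It is a pure Nash equilibrium if $x_v=f_v(x_{N(v)})$ for all $v$. The *difference set* of two profiles is $x\triangle y=\{v:x_v\ne y_v\}$.

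### 2.2 Site Percolation

**Definition 2.2** Let $U\subseteq V$ contain each vertex independently with probability $\theta$. A *cluster* is the vertex set of a component of $G[U]$ with at least two vertices, and $\kappa$ is the number of clusters. A set $S\subseteq V$ is *linked* if $S\subseteq N(S)$; this includes $S=\emptyset$.

The probability that a given set $S$ is a union of components of $G[U]$ is
$$w(S)=\theta^{|S|}k^{-|N(S)\setminus S|}=(k-1)^{|S|}k^{-|S\cup N(S)|}.\tag{1}$$
The linked unions of components are exactly the $2^\kappa$ unions of clusters.

### 2.3 The Limit Distributions

**Definition 2.3** For $0\le\lambda<\infty$ let $W=\exp(\sqrt\lambda\,\xi-\lambda/2)$, with $\xi$ a standard Gaussian. Given $W$, let $M$ be Poisson with mean $e^{-\lambda/2}W$. Let $K_1,K_2,\dots$ be Poisson with mean $\lambda/2$, independent of each other and of $(W,M)$. We denote by $\Pi_\lambda$ the distribution of $\sum_{i=1}^M2^{K_i}$.

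Thus $\Pi_0$ is Poisson with mean 1. For $t>0$ put
$$\phi(j)=\frac{1-e^{-tj}}{j},\qquad\bar\phi=\mathbb E\,\phi(2^P),\tag{2}$$
where $P$ is Poisson with mean $\lambda$. Comparing the two series gives $\bar\phi=e^{-\lambda/2}\,\mathbb E[1-\exp(-t2^{K_1})]$. Hence the Laplace transform of $\Pi_\lambda$ at $t$ is $\mathbb Ee^{-\bar\phi W}$.

## 3 The Reduction

The reduction has two parts. The first passes from the game to a family of Markov Random Fields, and the second expresses statistics of these fields through the weights (1).

***Frontend***:

1. As in [Das05], player $v$ contributes the potential $\psi_v(x)=\mathbf 1[x_v=f_v(x_{N(v)})]$. The partition function $\sum_x\prod_v\psi_v(x)$ equals $Z$.
2. For a set $R$ of $r$ players we also consider the field in which the potentials of $R$ are erased. Its support is $\Omega_R=\{x:\psi_v(x)=1\text{ for all }v\notin R\}$. Thus $\mathbb E|\Omega_R|=k^r$, and $\Omega=\Omega_\emptyset$ is the set of equilibria.
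3. We center the potentials by setting $g_v=k\psi_v-1$. For $T\subseteq V$ let
$$Y_T=k^{-n}\sum_x\prod_{v\in T}g_v(x).$$

***Backend***:

a. Pairs of configurations correspond to unions of components.

**Lemma 3.1** *The expected number of ordered pairs $x,y\in\Omega_R$ with $x\triangle y=S$ is $k^r(k-1)^{|S|}k^{-|N(S)\setminus R|}$ if $S\setminus R\subseteq N(S)$, and zero otherwise. In particular $\mathbb EZ^2=\mathbb E2^\kappa$. Moreover, for every function $h\ge0$ on subsets of $V$,*
$$\mathbb E\sum_{x,y\in\Omega_R}h(x\triangle y)\le(2k^2)^r\,\mathbb E\big[2^\kappa\max_Sh(S)\big],\tag{3}$$
*where $S$ ranges over the unions of clusters and of isolated vertices of $G[U]$ that lie in $R$.*

b. The same weights describe the fluctuations of the partition function.

**Lemma 3.2** *We have $k^{-r}|\Omega_R|=\sum_{T\subseteq V\setminus R}Y_T$. The variables $Y_T$ are orthogonal. If $T$ is linked then $\mathbb EY_T^2=w(T)$, and otherwise $Y_T=0$.*

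c. Existence can be read off from the field with one equilibrium planted.

**Lemma 3.3** *Fix a profile $x$. Then $\Pr[Z>0]=\mathbb E[1/Z\mid x\in\Omega]$. For each edge $e$ fix a profile $y^e$ with $x\triangle y^e=e$. Given $x\in\Omega$, the event $y^e\in\Omega$ has probability $k^{-|N(e)|}$. These events are independent for pairwise disjoint edges, and for any two edges $e,e'$ both occur with probability at most $k^{-|N(e\cup e')|}$.*

*Discussion*: A cluster with two vertices plays two roles. In Lemma 3.1 it is a pair of players who can move together from one equilibrium to another, which accounts for the powers of 2 in $\Pi_\lambda$. In Lemma 3.2 it is a small bias in the total count, and the product of these biases gives $W$.

## 4 The Existence and the Number of Pure Nash Equilibria

### 4.1 Games on Graphs of Low Degree

**Theorem 4.1** *For every nonempty matching $F$ of $G$,*
$$\Pr[Z>0]\le\Big(\sum_{e\in F}k^{-|N(e)|}\Big)^{-1}.$$
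*In particular, $\Pr[Z>0]\le4k^{2d}/n$ on every $d$-regular graph with $d\ge1$.*

**Proof:** Condition on $x\in\Omega$, and let $K$ count the edges $e\in F$ with $y^e\in\Omega$. By Lemma 3.3, $K$ is a sum of independent indicators, and its mean $\mu$ is the sum in the statement. Since $Z\ge1+K$,
$$\Pr[Z>0]\le\mathbb E\frac1{1+K}=\int_0^1\mathbb E\,s^K\,ds\le\int_0^1e^{-\mu(1-s)}\,ds\le\frac1\mu.$$
In a $d$-regular graph every maximal matching has at least $n/4$ edges, and $|N(e)|\le2d$. ∎

### 4.2 Games on Graphs with One Main Cluster

We now consider a sequence of deterministic graphs, usually suppressing the index $n$. The distance from a vertex to an edge is its distance to the nearer endpoint.

**Definition 4.2** A sequence of edge sets $F\subseteq E$ is *admissible* if the sets $N(e)$, $e\in F$, are pairwise disjoint, and there is $D=D_n\to\infty$ such that for every $e\in F$:

- $|N(e)|\le D^2$;
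- every vertex within distance 2 of $e$ has degree at least $D$;
- the vertices within distance 3 of $e$ induce a tree.

The empty set is admissible. Let $\mathcal A$ be the event that exactly one cluster is not an edge of $F$. On $\mathcal A$ we call this cluster the *main cluster* and denote it by $\Gamma$.

**Theorem 4.3** *Suppose that $F$ is admissible, $\sum_{e\in F}w(e)\to\lambda<\infty$, $\Pr[\mathcal A]\to1$, and the variables $2^\kappa$ are uniformly integrable. Then $Z$ converges in distribution to $\Pi_\lambda$.*

The idea is to erase the potentials of a few players. The support of the resulting field is large enough to be controlled by second moments, and restoring the potentials thins it at random.

Assume the hypotheses of the theorem. Fix $r\ge1$, and let $R$ consist of $r$ vertices of largest degree. Put $F'=\{e\in F:N(e)\cap R=\emptyset\}$. Call a set *local* if it is a union, possibly empty, of edges of $F'$. Let $\mathcal A_R$ be the event that $\mathcal A$ holds, every cluster other than $\Gamma$ belongs to $F'$, and every vertex of $R$ has a neighbor in $\Gamma$.

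**Lemma 4.4** *We have $\max_{e\in F}w(e)\to0$, $\ \sum_{e\in F'}w(e)\to\lambda$ and $\Pr[\mathcal A_R]\to1$.*

**Lemma 4.5** *The variable $W_n=\prod_{e\in F'}(1+Y_e)$ is nonnegative and converges in distribution to $W$.*

For $x\in\Omega_R$ let $\sigma(x)$ be the number of $y\in\Omega_R$ for which $x\triangle y$ is local. Fix $t>0$, let $\phi$ be as in (2), and put $\phi_n=\mathbb E[\phi(\sigma(x))\mid x\in\Omega_R]$. By symmetry, $\phi_n$ does not depend on $x$.

**Lemma 4.6** *Given $x\in\Omega_R$, the variable $\sigma(x)$ converges in distribution to $2^P$. Hence $\phi_n\to\bar\phi$.*

**Lemma 4.7** $\displaystyle\limsup_n\ \mathbb E\Big(\sum_{x\in\Omega_R}\big(\phi(\sigma(x))-\phi_n\big)\Big)^2\le k^re^\lambda.$

**Proof of Theorem 4.3:**

***The structure of $\Omega_R$***: Call two profiles *separated* if they read different entries of $f_v$ for every $v\in R$. On $\mathcal A_R$ no vertex of $R$ is isolated in $G[U]$. Also, a union of clusters is either local or contains $\Gamma$, in which case it meets $N(v)$ for all $v\in R$.

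Apply (3) to the indicator of the sets that are not local and miss some $N(v)$ with $v\in R$. By Lemma 4.4 and uniform integrability, the right side tends to zero. So the following event $\mathcal E$ has probability $1-o(1)$: any two profiles of $\Omega_R$ are separated or have a local difference set.

Partition $\Omega_R$ into *classes* according to the restriction to $R\cup N(R)$. Local sets avoid $R\cup N(R)$. Hence on $\mathcal E$ the class of $x$ has exactly $\sigma(x)$ elements, and profiles in different classes are separated.

***The size of $\Omega_R$***: For $e=\{u,v\}$ the product $g_ug_v$ depends only on $x_{N(e)}$, and these coordinate sets are disjoint for $e\in F'$. Therefore $\sum_{T\text{ local}}Y_T=W_n$. By Lemma 3.2, $\mathbb E(k^{-r}|\Omega_R|-W_n)^2$ is the expected number of unions of clusters that avoid $R$ and are not local.

On $\mathcal A_R$ such a union contains $\Gamma$, and $\Gamma\supseteq U\cap R$. So it can exist only if $U\cap R=\emptyset$, an event of probability $k^{-r}$. Uniform integrability now gives numbers $\epsilon_r\to0$ with
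$$\limsup_n\ \mathbb E\big(k^{-r}|\Omega_R|-W_n\big)^2\le\epsilon_r.\tag{4}$$

***Restoring the potentials***: Condition on the tables outside $R$, which determine $\Omega_R$, and suppose that $\mathcal E$ holds. A class consists entirely of equilibria with probability $k^{-r}$, and otherwise contains none. Different classes read different entries, so they behave independently. The conditional expectation of $e^{-tZ}$ is therefore $\prod_C(1-a_C)$, where $C$ ranges over the classes and $a_C=k^{-r}(1-e^{-t|C|})$. We have
$$\Big|\prod_C(1-a_C)-e^{-\sum_Ca_C}\Big|\le\sum_Ca_C^2\le k^{-2r}|\Omega_R|,\qquad\sum_Ca_C=k^{-r}\sum_{x\in\Omega_R}\phi(\sigma(x)).$$
By Lemma 4.7 and (4), the last expression differs from $\phi_nW_n$ by at most $(k^{-r}e^\lambda)^{1/2}+\epsilon_r^{1/2}+o(1)$ in $L^1$. Since $e^{-s}$ is 1-Lipschitz for $s\ge0$, Lemmas 4.5 and 4.6 give
$$\limsup_n\big|\mathbb Ee^{-tZ}-\mathbb Ee^{-\bar\phi W}\big|\le k^{-r}+(k^{-r}e^\lambda)^{1/2}+\epsilon_r^{1/2}.$$
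Let $r\to\infty$ and apply the continuity theorem for Laplace transforms. ∎

**Corollary 4.8** *If the matching number of $G$ tends to infinity and $\operatorname{Var}Z\to1$, then $Z$ is asymptotically Poisson with mean 1.*

**Proof:** A matching of size $\nu$ gives $\Pr[\kappa=0]\le(1-\theta^2)^\nu$. By Lemma 3.1, $\mathbb E|2^\kappa-2|=\mathbb EZ^2-2+2\Pr[\kappa=0]\to0$. Apply Theorem 4.3 with $F=\emptyset$. ∎

The next corollary, proved in the appendix, contains the Poisson limit of [DDM11] for expanders, though not its rate of convergence. For maximum degree $n^{o(1)}$ it needs only half the expansion factor used there, matching the constant $\frac12$ that comes from Theorem 4.1.

**Corollary 4.9** *Let $G$ have maximum degree $\Delta\ge1$, fix $\epsilon>0$, and put $\alpha=(1+\epsilon)\log_k\min(n,\Delta\sqrt n)$. Suppose that $|N(S)|\ge\min(\alpha|S|,\epsilon n)$ for all $S$. Suppose also that, for some $\delta_n\to0$, any two disjoint sets of more than $\delta_nn$ vertices are joined by an edge. Then $Z$ is asymptotically Poisson with mean 1.*

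### 4.3 Games on $G(n,p)$

We now draw $G$ from $G(n,p)$, and probabilities include this choice. Put
$$d=np,\qquad\lambda_n=\tfrac12\theta^2n^2p\,e^{-2\theta d}.$$

**Theorem 4.10** *Suppose that $n^2p\to\infty$.*

1. *If $\lambda_n\to\infty$, then $\Pr[Z>0]\to0$.*
2. *If $\lambda_n\to\lambda<\infty$, then $Z$ converges in distribution to $\Pi_\lambda$. In particular,*
$$\Pr[Z>0]\to1-\mathbb E\exp\big(-e^{\sqrt\lambda\,\xi-\lambda}\big).$$

Write $2\theta np=\log n+\log\log n+c_n$. When $n^2p\to\infty$, the cases $c_n\to-\infty$, $c_n\to c$ and $c_n\to+\infty$ give $\lambda_n\to\infty$, $\lambda_n\to\theta e^{-c}/4$ and $\lambda_n\to0$ respectively. The proof uses three estimates on the random graph.

**Lemma 4.11** *Suppose that $d=O(\log n)$. With sums over edges and ordered pairs of edges of $G$,*
$$\mathbb E\sum_ew(e)\sim\lambda_n,\qquad\mathbb E\sum_{e\cap e'=\emptyset}w(e)w(e')\le(1+o(1))\lambda_n^2,\qquad\mathbb E\sum_{|e\cap e'|=1}k^{-|N(e\cup e')|}=O(\lambda_n).$$

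**Lemma 4.12** *Suppose that $n^2p\to\infty$ and $\lambda_n=O(1)$. Then $\mathbb E4^\kappa=O(1)$, and with probability $1-o(1)$ exactly one cluster has more than two vertices. If $\lambda_n\to0$, then $\Pr[\kappa=1]\to1$.*

**Lemma 4.13** *Suppose that $n^2p\to\infty$ and $\lambda_n\to\lambda\in(0,\infty)$. There is an edge set $F(G)$, admissible with $D=d/(2k)$ for every sequence of graphs, such that $\mathbb E\sum_{e\in E\setminus F}w(e)\to0$ and $\sum_{e\in F}w(e)\to\lambda$ in probability.*

**Proof of Theorem 4.10:** Suppose first that $\lambda_n\to\infty$. Then $d\le2\log n$ for large $n$. Condition on $x\in\Omega$. This leaves the distribution of $G$ unchanged, because the event has probability $k^{-n}$ on every graph. Let $K$ count all edges $e$ with $y^e\in\Omega$. Since $w(e)=(k-1)^2k^{-|N(e)|}$, Lemmas 3.3 and 4.11 give
$$\mathbb EK\sim\lambda_n/(k-1)^2,\qquad\mathbb EK^2\le(1+o(1))(\mathbb EK)^2+O(\lambda_n).$$
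So $K\to\infty$ in probability, and $\Pr[Z>0]\le\mathbb E[1/(1+K)]\to0$.

Now suppose that $\lambda_n\to\lambda<\infty$. Take $F=\emptyset$ if $\lambda=0$, and take $F$ from Lemma 4.13 otherwise. As $w(e)$ is the probability that $e$ is a cluster, Lemmas 4.12 and 4.13 give $\Pr[\mathcal A]\to1$.

Fix $\epsilon>0$. By Markov's inequality there are a constant $B$ and numbers $\eta_n\to0$ such that, with probability at least $1-\epsilon-o(1)$, the graph satisfies
$$\mathbb E[4^\kappa\mid G]\le B,\qquad\Pr[\mathcal A\mid G]\ge1-\eta_n,\qquad\Big|\sum_{e\in F}w(e)-\lambda\Big|\le\eta_n.$$
Theorem 4.3 applies to every sequence of such graphs. Hence for each $j$, $\Pr[Z=j\mid G]\to\Pi_\lambda(j)$ uniformly over them. Let $\epsilon\to0$. ∎

## 5 Further

### 5.1 Small Witnesses

A matching pennies witness in the sense of [DDM11] is a pair of players who are never both in best response. Such pairs disappear well before equilibria appear, and so do much larger witnesses.

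**Proposition 5.1** *For every $\epsilon>0$ there is $\delta>0$ with the following property. If $(\frac12+\epsilon)\log n\le np\le2\log n$, then with probability $1-o(1)$, for every set $A$ of at most $\delta\log n$ players, some profile puts all of $A$ in best response.*

**Proof:** Call a vertex *light* if its degree is below $6\delta\log n$. For small $\delta$, the Chernoff bound gives $\Pr[\mathrm{Bin}(n-2,p)<6\delta\log n]\le n^{-(1+\epsilon)/2}$. By first moments, with probability $1-o(1)$ no two light vertices are adjacent, no two vertices have three common neighbors, and all degrees are at most $10\log n$. Fix such a graph.

Consider a player $v$, a set $Q\subseteq N(v)$ with $|Q|\ge3\delta\log n$, and strategies for $v$ and $N(v)\setminus Q$. The probability that no choice of strategies on $Q$ puts $v$ in best response is $\theta^{k^{|Q|}}=\exp(-n^{\Omega(1)})$. There are $n^{O(1)}$ such choices, so with probability $1-o(1)$ this never happens.

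Given $A$, start from any profile and let the light members of $A$ switch to best responses. They are pairwise nonadjacent, so all of them are now in best response. For each other $v\in A$, let $Q_v$ be the set of its neighbors that lie outside $A$ and are adjacent to no other member of $A$. Then $|Q_v|\ge6\delta\log n-3|A|\ge3\delta\log n$. We can change the strategies on $Q_v$ to put $v$ in best response, and this affects no other member of $A$. ∎

### 5.2 Open Questions

The percolation condition of Corollary 4.8 is only shown to be sufficient, and we do not characterize all graph sequences with a Poisson limit. Our proofs also give no algorithm. We do not know whether inference on the field finds an equilibrium in polynomial time above the threshold, or whether nonexistence has short certificates just below it.

# APPENDIX

## A Missing Proofs

*Proof of Lemma 3.1:* There are $k^n(k-1)^{|S|}$ ordered pairs with difference set $S$. Fix one, and let $v\notin R$. If $v\in N(S)$, the two profiles read different entries of $f_v$, and both potentials equal 1 with probability $k^{-2}$. If $v\notin N(S)$ they read the same entry, and the probability is $k^{-1}$ for $v\notin S$ and zero for $v\in S$. Multiplying over $v$ gives the formula.

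For $R=\emptyset$ the formula is $w(S)$ on linked sets and zero elsewhere, so $\mathbb EZ^2=\mathbb E2^\kappa$ by (1). In general, $S\setminus R\subseteq N(S)$ implies $|S\cup N(S)|\le|N(S)\setminus R|+r$, so the formula is at most $k^{2r}w(S)$. The unions of components that satisfy $S\setminus R\subseteq N(S)$ are those named in the lemma, and there are at most $2^{\kappa+r}$ of them. This gives (3). ∎

*Proof of Lemma 3.2:* The first claim follows by expanding $\prod_{v\notin R}(1+g_v)$. Orthogonality holds because the tables are independent and $\mathbb Eg_v(x)=0$. Also,
$$\mathbb E\,g_v(x)g_v(y)=\mathbf 1[x_{N(v)}=y_{N(v)}]\,\big(k\mathbf 1[x_v=y_v]-1\big),$$
and $\mathbb EY_T^2$ is the average, over independent uniform $x$ and $y$, of the product of these terms for $v\in T$.

If $T$ is linked, the product is $(k-1)^{|T|}\mathbf 1[x_{N(T)}=y_{N(T)}]$, whose average is $w(T)$. If $v\in T\setminus N(T)$, then $x_v$ occurs only in the factor $g_v$ of $Y_T$, and summing over $x_v$ gives $Y_T=0$. ∎

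*Proof of Lemma 3.3:* We have $\mathbf 1[Z>0]=\sum_{x\in\Omega}1/Z$ and $\Pr[x\in\Omega]=k^{-n}$. Renaming the strategies of each player shows that $\mathbb E[1/Z\mid x\in\Omega]$ does not depend on $x$. This proves the first claim.

The conditioning fixes the entries read by $x$ and leaves all others independent and uniform. The profile $y^e$ satisfies every player outside $N(e)$, and reads one unfixed entry at each $z\in N(e)$. This gives the probability of one event and the bound for two. If $e\cap e'=\emptyset$ and $z\in N(e)$, then $y^e$ and $y^{e'}$ differ on $N(z)\cap e$, so they read different entries of $f_z$. This gives independence. ∎

*Proof of Lemma 4.4:* For $e\in F$ we have $w(e)\le k^{2-D}\to0$. Since the sets $N(e)$ are disjoint, $|F\setminus F'|\le r$. This proves the first two claims, and shows that with probability $1-o(1)$ no edge of $F\setminus F'$ is a cluster.

Next we show that the degrees in $R$ tend to infinity. If the matching number is $\nu$, there is a vertex cover of size $2\nu$, so $\Pr[\kappa=0]\ge k^{-2\nu}$. Hence $\nu\to\infty$. Suppose that along a subsequence fewer than $r$ vertices have degree above a constant $L$. Then for large $n$ there are two disjoint edges, with no edge between them, whose endpoints have degree at most $L$. They are not in $F$, and both are clusters with probability at least $\theta^4k^{-4L}$. This contradicts $\Pr[\mathcal A]\to1$.

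So each $v\in R$ has at least two neighbors in $U$ with probability $1-o(1)$. Suppose that it does, that $\mathcal A$ holds, and that $N(v)\cap\Gamma=\emptyset$. Then $v\notin U$, since otherwise $v$ and its neighbors in $U$ would lie in $\Gamma$. The set $U\cup\{v\}$ still has $\Gamma$ as a cluster, and has another cluster with at least three vertices. It therefore violates $\mathcal A$. The map $U\mapsto U\cup\{v\}$ is injective on sets avoiding $v$ and multiplies probabilities by $k-1\ge1$. So this situation has probability at most $1-\Pr[\mathcal A]=o(1)$. ∎

*Proof of Lemma 4.5:* Let $e=\{u,v\}$. Since $Y_{\{u\}}=Y_{\{v\}}=0$, the variable $1+Y_e$ is the average of $k^2\psi_u\psi_v$, so it is nonnegative. The variables $Y_e$, $e\in F'$, are independent, with mean zero and variance $w(e)$.

A centered function $h$ of a uniform element of $[k]$ satisfies $h^2\le k\,\mathbb Eh^2$. Consequently, a sum $X$ of independent functions of this kind satisfies $\mathbb EX^4\le(k+3)(\mathbb EX^2)^2$. When one of $f_u,f_v$ is fixed, $Y_e$ is such a sum over the entries of the other. Using this twice, with Minkowski's inequality in between,
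$$\mathbb EY_e^4\le(k+3)\,\mathbb E\big(\mathbb E[Y_e^2\mid f_v]^2\big)\le(k+3)\Big(\mathbb E\sqrt{\mathbb E[Y_e^4\mid f_u]}\Big)^2\le(k+3)^2w(e)^2.$$
By Lemma 4.4, $\sum_e\mathbb EY_e^4\to0$. So $\max_e|Y_e|\to0$ and $\sum_eY_e^2\to\lambda$ in probability. Also $\sum_eY_e\to\sqrt\lambda\,\xi$ in distribution, by Lyapunov's theorem if $\lambda>0$ and by Chebyshev's inequality if $\lambda=0$. The expansion $\log(1+y)=y-y^2/2+O(|y|^3)$ finishes the proof. ∎

*Proof of Lemma 4.6:* For $e\in F'$ let $J_e(x)$ count the profiles $y\in\Omega_R$ with $x\triangle y=e$. A change on $e$ affects only the potentials of $N(e)$, and these sets are disjoint. Hence
$$\sigma(x)=\prod_{e\in F'}(1+J_e(x)).\tag{5}$$
Given $x\in\Omega_R$, the variable $J_e(x)$ depends only on the tables of $N(e)$. So these variables are independent, and $J_e(x)$ has mean $w(e)$.

Two distinct profiles with difference set $e$ from $x$ differ from each other at an endpoint of $e$. They read different entries at each of its at least $D$ neighbors. So both lie in $\Omega_R$ with probability at most $k^{-|N(e)|-D}$, and $\mathbb EJ_e(J_e-1)\le k^{2-D}w(e)$. Thus with probability $1-o(1)$ every $J_e$ is 0 or 1, and $\sum_e\Pr[J_e=1]\to\lambda$. As $\max_ew(e)\to0$, the sum $\sum_eJ_e$ is asymptotically Poisson with mean $\lambda$. ∎

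*Proof of Lemma 4.7:* Put $\zeta(x)=\phi(\sigma(x))-\phi_n\in[-1,1]$, and expand the square as a sum over pairs. By Lemma 3.1, the pairs with a local difference set contribute at most $k^r\prod_{e\in F'}(1+w(e))\le k^re^{\lambda}+o(1)$. We show that the other pairs contribute $o(1)$.

For $S\subseteq V$ and $e\in F'$, let $b(e,S)$ be the number of vertices of $N(e)$ with no neighbor in $S\setminus e$. Put
$$\beta(S)=\sum_{e\in F':\ b(e,S)>0}w(e)k^{b(e,S)}.$$
This function does not increase when $S$ grows.

Condition on $x,y\in\Omega_R$, where $x\triangle y=S$. Suppose that $z\in N(e)$ has a neighbor in $S\setminus e$. Then the profiles that agree with $x$ outside $e$, and those that agree with $y$ outside $e$, read disjoint sets of entries of $f_z$. It follows that $J_e(x)$ and $J_e(y)$ have means at most $w(e)k^{b(e,S)}$. If $b(e,S)=0$, they are moreover independent, and each has the distribution it has when only its own profile is conditioned on.

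Define $\zeta'$ like $\zeta$, but with the product (5) restricted to edges with $b(e,S)=0$. Then $|\zeta-\zeta'|\le1$. Also $\Pr[\zeta(x)\ne\zeta'(x)]\le\beta(S)$, whether we condition on both profiles or only on $x$. Under the latter conditioning $\zeta(x)$ has mean zero, so $|\mathbb E\zeta'(x)|\le\beta(S)$. The same holds for $y$, and $\zeta'(x),\zeta'(y)$ are independent. Therefore
$$\big|\mathbb E[\zeta(x)\zeta(y)\mid x,y\in\Omega_R]\big|\le\min(1,3\beta(S)).$$
Apply (3) with $h(S)=\min(1,3\beta(S))$ on nonlocal sets and $h=0$ on local sets. On $\mathcal A_R$ the maximum in (3) is at most $3\beta(\Gamma)$. By uniform integrability, it remains to show that $\mathbb E[\beta(\Gamma)\mathbf 1_{\mathcal A}]\to0$.

Fix $e\in F'$, and root at $e$ the tree of vertices within distance 3. Each $z\in N(e)$ has at least $D-1$ children $z'$, and for each of them we choose a child $z''$. Say that $z$ *fails* if none of its chosen edges $\{z',z''\}$ lies in $U$. This has probability at most $\gamma=(1-\theta^2)^{D-1}$, and the failures of the vertices of $N(e)\setminus e$ are independent.

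No child $z'$ of $z$ lies in an edge $e'\in F$, since that would give $z\in N(e')$ and hence $e'=e$. So on $\mathcal A$, a vertex that does not fail has a neighbor in $\Gamma\setminus e$. Thus $b(e,\Gamma)$ is at most the number $B$ of failures. We have
$$\Pr[B>0]\le D^2\gamma\to0,\qquad\mathbb Ek^{2B}\le k^4(1+k^2\gamma)^{D^2}=O(1).$$
By Cauchy–Schwarz, $\mathbb E[k^B\mathbf 1_{B>0}]\to0$ uniformly in $e$. Since $\sum_ew(e)$ is bounded, the claim follows. ∎

*Proof of Corollary 4.9:* The minimum degree tends to infinity, and hence so does the matching number. If $\kappa\ge2$, the $2^\kappa-2$ proper nonempty unions of clusters come in complementary pairs, and one member of each pair has at most $\delta_nn$ vertices. By Lemma 3.1 and Corollary 4.8, it suffices to show that the nonempty linked sets of at most this size have total weight $o(1)$.

Put $L=\min(n,\Delta\sqrt n)$. A linked set of size $s$ is dominated by some $j\le s/2$ of its vertices: take the smaller color class in a two-coloring of a spanning forest. So there are at most $\sum_{j\le s/2}n^j\binom{j\Delta}{s-j}\le(2e\Delta\sqrt n)^s$ linked sets of size $s$, and hence at most $(2eL)^s$.

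Each has weight at most $k^s(L^{-(1+\epsilon)s}+k^{-\epsilon n})$. The first terms sum to at most $\sum_{s\ge1}(2ekL^{-\epsilon})^s=o(1)$. There are $e^{o(n)}$ sets of size at most $\delta_nn$, so the second terms sum to $e^{o(n)}k^{-\epsilon n}=o(1)$. ∎

*Proof of Lemma 4.11:* Put $a_s=1-\theta(1-(1-p)^s)$. For a fixed set $A$ of $s$ vertices, $\mathbb Ek^{-|N(A)\setminus A|}=a_s^{n-s}$, and the variable is independent of the edges inside $A$. Since $np^2\to0$, we have $a_s^{n-O(1)}\sim e^{-s\theta d}$ for fixed $s$.

The first expectation is therefore $\binom n2p\theta^2a_2^{n-2}\sim\lambda_n$. For disjoint $e,e'$, count only the neighbors outside $e\cup e'$. This can only increase the weights, and it makes them independent. So the second expectation is at most $\big(\binom n2p\theta^2a_2^{n-4}\big)^2$. The third is at most $n^3p^2a_3^{n-3}=O(\lambda_nde^{-\theta d})=O(\lambda_n)$. ∎

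*Proof of Lemma 4.12:* The hypotheses force $d\to\infty$, and then $e^{2\theta d}\ge n$ for large $n$. In particular $d\ge\frac12\log n$. Let $m=|U|$, and let $X_{j,s}$ count the sets of $j$ clusters with $s$ vertices in total, so that $s\ge2j$. The $\lfloor\kappa/2\rfloor$ smallest clusters have at most $m/2$ vertices, whence
$$4^\kappa\le4+4\sum_{j\ge1}\sum_{s\le m/2}16^jX_{j,s}.\tag{6}$$
Given $m$, the graph $G[U]$ is distributed as $G(m,p)$. There are at most $2^s$ choices for the sizes $s_1,\dots,s_j$, and a set of size $s_i$ has $s_i^{s_i-2}\le e^{s_i}s_i!$ spanning trees. Hence
$$\mathbb E[X_{j,s}\mid m]\le\frac{p^{-j}}{j!}\big(2ed\,e^{-p(m-s)}\big)^s.\tag{7}$$

We first discard the atypical terms. Since $4^\kappa\le2^m$, Hoeffding's inequality shows that $m<n/10$ contributes at most $2^{n/10}e^{-0.32n}=o(1)$ to $\mathbb E4^\kappa$. If $m\ge n/10$ and $s\le m/2$, the bracket in (7) is at most $2ede^{-d/20}\le n^{-1/50}$ for large $n$. Using $1/p\le n$ and $j\le s/2$,
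$$\sum_j16^j\,\mathbb E[X_{j,s}\mid m]\le n^{-s/100}\exp(16n^{49/50}).$$
So the terms with $s>n/\log n$ contribute $o(1)$ to the expectation of (6). The same holds for the values $n/10\le m<\theta n-n/\log n$, which have total probability at most $\exp(-2n/\log^2n)$.

In the remaining terms the bracket in (7) is at most $y=2ed\exp(-\theta d+2d/\log n)$, which tends to zero. If $d\le4\log n$ then $y^2/p=O(\lambda_n)$. Otherwise $y^2/p=O(n^2e^{-0.9d})=o(1)$. The remaining terms of the double sum in (6) thus have total expectation at most $2\exp(16y^2/p)=O(1)$.

If two clusters have at least three vertices, the smaller one is counted by some $X_{1,s}$ with $3\le s\le m/2$. This has probability at most $2y^3/p+o(1)=o(1)$. In the same way $\Pr[\kappa\ge2]\le2y^2/p+o(1)$, which tends to zero if $\lambda_n\to0$. Finally, the first vertex of $U$ has at least two neighbors in $U$ with probability $1-o(1)$, so some cluster has at least three vertices. ∎

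*Proof of Lemma 4.13:* Here $d\sim(\log n)/(2\theta)$. Let $F$ consist of the edges $e$ such that:

- both endpoints have degree between $d/(2k)$ and $3d/4$;
- every other vertex within distance 2 of $e$ has degree greater than $3d/4$;
- the vertices within distance 3 of $e$ induce a tree.

If distinct $e,e'\in F$ had $N(e)\cap N(e')\ne\emptyset$, some endpoint of $e'$ outside $e$ would lie within distance 2 of $e$. The first two conditions forbid this. Also $|N(e)|\le3d/2\le D^2$ for large $n$. So $F$ is admissible.

Fix a pair $e$ of vertices and condition on its being a cluster. The edges inside $V\setminus e$ keep their distribution and remain independent of the others. The vertices $z\notin e$ choose their edges to $e$ independently. Each is adjacent to a given endpoint with probability $p/(ka_2)\sim p/k$, and to both with probability $p^2/(ka_2)$. Since $ka_2\ge1$, any $j$ specified edges other than $e$ are present with probability at most $p^j$.

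The first condition now holds with probability $1-o(1)$ by the Chernoff bound. Summing over paths of length at most 2 from $e$, the second fails with probability at most
$$2(d+d^2)\Pr[\mathrm{Bin}(n-4,p)\le3d/4]=o(1).$$
If the third fails, a breadth-first tree from $e$ and an edge outside it give a subgraph consisting of $e$, some $j\le6$ further vertices and $j+1$ further edges. This has probability $O(d^6p)=o(1)$.

So the expected number of two-vertex clusters outside $F$ is $o(\lambda_n)$, and this number is $\mathbb E\sum_{e\in E\setminus F}w(e)$. By Lemma 4.11, $\mu=\sum_{e\in F}w(e)$ satisfies $\mathbb E\mu\to\lambda$. The edges of $F$ are disjoint and have weight at most $k^{2-D}$, so the same lemma gives $\mathbb E\mu^2\le\lambda^2+o(1)$. Hence $\mu\to\lambda$ in probability. ∎
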